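\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,algorithm,algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\DeclareMathOperator{\err}{err}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{alem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{cond}{Condition (P)}
\newtheorem{exmp}{Example}
\newtheorem{rmk}{Remark}

\title{An instance-optimal Arnoldi-Tikhonov method\\ and the limits of transpose-free regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnoldi-Tikhonov methods regularize ill-posed linear problems without using the adjoint operator. For nonsymmetric problems, their error analysis assumes that the Arnoldi process approximates the operator in norm. This paper changes the penalty term and obtains a method that needs no hypothesis on the operator. For every bounded operator and every solution, the method is as accurate, up to an explicit constant, as any transpose-free algorithm that satisfies a discrepancy principle and uses half as many steps. The competing algorithm may know the operator and the solution up to multiplicity and a change of basis. The result also covers unmatched backprojectors. A dichotomy follows: either the new method converges, with H\"older rates of every order, or no such algorithm converges. The dichotomy is decided for all normal operators and for all Volterra convolution operators with a smooth kernel.
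\end{abstract}

\section{Introduction}
Consider the equation
\begin{equation}\label{eq}
 Tx=y,
\end{equation}
where $T\colon\X\to\Y$ is a bounded linear operator between real separable Hilbert spaces that, in general, has no bounded inverse. We seek a solution $x^\dagger$ of~\eqref{eq}, given only a number $\delta>0$ and a vector $y^\delta$ with
\begin{equation}\label{noise}
 \|y-y^\delta\|\le\delta .
\end{equation}
When $\X=\Y$, GMRES and the Arnoldi-Tikhonov (AT) method~\cite{CMRS} search the Krylov subspaces generated by $T$ and $y^\delta$. They are \emph{transpose-free}: they never apply $T^*$, which may be expensive or unavailable~\cite{HHT}. In tomography, the same methods are applied to $TB$, where the backprojector $B$ only approximates $T^*$; see~\cite{HHM,Bentley}. They perform well on some problems and fail on others~\cite{JH,Jia,Neubauer}. One would like to know when transpose-free regularization is possible, and how to carry it out whenever it is.

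For self-adjoint operators, minimal residual methods have a complete regularization theory, due to Nemirovskii~\cite{Nem86} and Hanke~\cite{Hanke}. Much less is known otherwise. Calvetti, Lewis, and Reichel~\cite{CLR} treat GMRES when the noise-free problem is solved in finitely many steps. Caruso, Michelangeli, and Novati~\cite{CMN} study when $x^\dagger$ lies in the closed Krylov subspace of the exact data. Ramlau and Reichel~\cite{RR} derive error bounds for the AT method, and Bianchi, Donatelli, Furch\`i, and Reichel~\cite{BDFR} extend them to the iterated Arnoldi-Tikhonov (iAT) method; a randomized variant is described in~\cite{VBG}. The bounds in~\cite{RR,BDFR} involve a number $h_\ell\ge\|T(I-V_\ell V_\ell^*)\|$, where $V_\ell$ holds the first $\ell$ Arnoldi vectors, and the rates in terms of $\delta$ require $h_\ell=O(\delta)$. This number is at least the $(\ell+1)$st singular value of $T$, it need not tend to zero, and it cannot be read off from the Arnoldi decomposition.

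This paper answers both questions for algorithms that satisfy a discrepancy principle. The AT method computes $q(T)y^\delta$ for a polynomial $q$, and penalizes the norm of this vector. We penalize instead the norm of the \emph{operator} $q(T)$ on the Krylov subspace, which can be computed from the Hessenberg matrix. There are three main results.
\begin{enumerate}
\item For every bounded $T$, the new method is within a constant factor of the best polynomial filter that satisfies the discrepancy principle (Theorem~\ref{oracle}).
\item With twice as many steps, it is within a constant factor of \emph{every} algorithm that satisfies a discrepancy principle, on each individual problem (Theorem~\ref{main}). The competitor may be nonlinear, adaptive and, for matrices, randomized. It may know the problem up to multiplicity and a change of basis.
\item Either the method converges for all solutions, with the rate $O(\delta^{\mu/(\mu+1)})$ for solutions of any smoothness $\mu>0$, or all deterministic competitors diverge for the operator $T\oplus T\oplus\cdots$ (Theorem~\ref{dichotomy}). Proposition~\ref{classes} decides which case occurs for three classes of operators.
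\end{enumerate}
The first two results hold with an arbitrary backprojector $B$.

Several tools are borrowed. Fitting a filter to the data, and comparing it with an unknown good filter by commutativity, is the idea behind the adaptive denoising of Juditsky and Nemirovski~\cite{JN}. Conditions of the type (P) below, and their use with the discrepancy principle for a \emph{given} family of filters, are standard; see Plato and H\"amarik~\cite{PH}. The reduction of general algorithms to Krylov methods goes back to Chou~\cite{Chou} and Nemirovsky~\cite{Nem91}, and for randomized algorithms to Chewi et al.~\cite{Chewi}. It has recently been used to find the worst-case cost of solving linear systems with exact data~\cite{DEM}. Chen et al.~\cite{CEMMU} determine this cost for transpose-free algorithms and normal matrices with eigenvalues in a sector. Those results concern residuals and classes of matrices, whereas ours concern the error for noisy data and each single operator. Operator norms of polynomials also appear in the ideal GMRES problem of Greenbaum and Trefethen~\cite{GT}.

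Section~\ref{sec:pre} fixes the notation and the class of competing algorithms. The method is defined in Section~\ref{sec:uAT} and analyzed in Section~\ref{sec:conv}. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:end} lists what remains open. The longer proofs are collected in Appendix~\ref{sec:app}.

\section{Preliminary notations and assumptions}\label{sec:pre}
Throughout, $\X$ and $\Y$ are nonzero, $B\colon\Y\to\X$ is a bounded linear operator, $A\coloneqq TB$, and $y=Tx^\dagger$. The transpose-free case is $\X=\Y$ and $B=I$. The choice $B=T^*$ gives the subspaces of Golub-Kahan methods. A vector $y^\delta$ is \emph{admissible} if it satisfies~\eqref{noise}. Arithmetic is exact.

\subsection{Polynomial filters}
Let $\Pol_\ell$ be the space of real polynomials of degree less than $\ell$, and let $\K_\ell\coloneqq\{q(A)y^\delta : q\in\Pol_\ell\}$. With a polynomial $q$, called a \emph{filter}, we associate
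\[
 r_q(z)\coloneqq 1-zq(z),\qquad G_q\coloneqq Bq(A),\qquad R_q\coloneqq r_q(A)=I-TG_q .
\]
Thus $G_qy^\delta$ is an approximate solution with residual $R_qy^\delta$. Its worst-case error is
\[
 \err(q)\coloneqq\sup\{\|G_qy^\delta-x^\dagger\| : y^\delta\text{ admissible}\}.
\]
Comparing the data $y+e$ and $y-e$ gives the first of the inequalities
\begin{equation}\label{err}
 \delta\|G_q\|\le\err(q)\le\|G_qy-x^\dagger\|+\delta\|G_q\| .
\end{equation}

\subsection{Competing algorithms}
An \emph{$\ell$-step algorithm} receives a data vector, evaluates at most $\ell-1$ products with $T$ and at most $\ell$ products with $B$, and returns a vector in $\X$. The products may be taken in any order, with adaptively chosen vectors. All other computations are free. For instance, $y^\delta\mapsto G_qy^\delta$ is an $\ell$-step algorithm when $q\in\Pol_\ell$. If $\X$ and $\Y$ are finite-dimensional, we also allow randomized algorithms, whose choices are measurable functions of a random seed and of the vectors received.

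An algorithm designed for one single problem could just return $x^\dagger$. We exclude this by asking that it also work after a repetition of the operator and a change of basis. Write $T^{(N)}$ for the direct sum of $N$ copies of $T$. A \emph{copy of order $N$} of $(T,B,x^\dagger)$ is a triple
\[
 \tilde T=U_2^*T^{(N)}U_1,\qquad \tilde B=U_1^*B^{(N)}U_2,\qquad \tilde x=U_1^*(x^\dagger,0,\dots,0),
\]
where $U_1$ and $U_2$ are orthogonal operators on $\X^N$ and $\Y^N$, respectively.

\begin{defn}
Let $\eps,\sigma>0$. The pair $(\eps,\sigma)$ is \emph{attainable in $\ell$ steps} for $(T,B,x^\dagger,\delta)$ if, for each $N$, there is an $\ell$-step algorithm with the following property. For every copy of order $N$ and every $\tilde y$ with $\|\tilde y-\tilde T\tilde x\|\le\delta$, it returns a vector $\hat x$ such that
\begin{equation}\label{success}
 \|\hat x-\tilde x\|\le\eps,\qquad \|\tilde T\hat x-\tilde y\|\le\sigma\delta .
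\end{equation}
For a randomized algorithm, it suffices that~\eqref{success} hold with probability at least $p$, for some $p>0$ independent of $N$, of the copy, and of $\tilde y$.
\end{defn}

The algorithm may depend on $T$, $B$, $x^\dagger$, $\delta$, and $N$. Copies inherit bounds on norms and resolvents, the location of the spectrum and numerical range, normality, and source conditions. A guarantee of the form~\eqref{success} for a class of problems defined in such terms therefore makes $(\eps,\sigma)$ attainable for each member of the class.

When $B=I$, it is more natural to use only the copies with $U_1=U_2$, and to count only the $\ell-1$ products with $T$. An algorithm that succeeds in this sense also gives attainability as defined above: run it with the operator $\tilde T\tilde B=U_2^*T^{(N)}U_2$, and apply $\tilde B=U_1^*U_2$ to its output.

\section{The uniform Arnoldi-Tikhonov (uAT) method}\label{sec:uAT}
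\subsection{Definition of the method}
For $q\in\Pol_\ell$, introduce the seminorm
\[
 |q|_\ell\coloneqq\max\{\|G_qv\| : v\in\K_{\ell+1},\ \|v\|\le1\}\le\|G_q\| .
\]
Given $\tau>0$, the \emph{uniform Arnoldi-Tikhonov method} computes
\begin{equation}\label{uAT}
 \hat q\in\operatorname{argmin}\{|q|_\ell : q\in\Pol_\ell,\ \|R_qy^\delta\|\le\tau\delta\},
 \qquad x^\delta_\ell\coloneqq G_{\hat q}y^\delta .
\end{equation}
The objective and the constraint depend only on the restriction of $G_q$ to $\K_{\ell+1}$, and these restrictions form a finite-dimensional space. Hence a minimizer exists whenever the constraint can be met. Any minimizer may be used. If the constraint cannot be met, we take for $\hat q$ a filter with the smallest residual.

Suppose that $\|y^\delta\|>\tau\delta$ and that the constraint can be met strictly. By the Lagrange multiplier theorem, $\hat q$ then minimizes
\[
 \|TG_qy^\delta-y^\delta\|^2+\alpha|q|_\ell^2
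\]
for some $\alpha>0$. For $B=I$, the AT method minimizes the same functional with $\|G_qy^\delta\|$ in place of $|q|_\ell$. The new penalty tests the filter on the whole Krylov subspace, and not only on the data.

\subsection{Reduction to a small problem}
Let $y^\delta\neq0$; otherwise $x_\ell^\delta=0$. Carry out $2\ell-1$ steps of the Arnoldi process~\cite[Section 6.3]{Saad} with the operator $A$ and the initial vector $y^\delta$. This gives
\[
 AV_{2\ell-1}=V_{2\ell}H_{2\ell,2\ell-1},
\]
where the first $j$ columns of $V\coloneqq V_{2\ell}$ are an orthonormal basis of $\K_j$. Append a zero column to the Hessenberg matrix to obtain a square matrix $H$. Let $E$ consist of the first $\ell+1$ columns of the identity matrix of the same order, and put $D\coloneqq((BV)^*BV)^{1/2}$. Note that $D=I$ when $B=I$.

The Hessenberg structure gives $A^jVe_i=VH^je_i$ whenever $i+j\le2\ell$. Therefore, for $q\in\Pol_\ell$,
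\begin{equation}\label{small}
 |q|_\ell=\|Dq(H)E\|_2,\qquad \|R_qy^\delta\|=\|y^\delta\|\,\|e_1-Hq(H)e_1\|_2 .
\end{equation}
If the process breaks down at step $j$, then $AV_j=V_jH_{j,j}$. In this case~\eqref{small} holds with $V=V_j$, $H=H_{j,j}$, and with $\min\{j,\ell+1\}$ columns in $E$.

\begin{algorithm}
\caption{The uniform Arnoldi-Tikhonov method}\label{algo}
\begin{algorithmic}[1]
\State \textbf{Input:} $\{T,\ B,\ y^\delta,\ \delta,\ \tau,\ \ell\}$
\State \textbf{Output:} $x_\ell^\delta$
\State Compute $V$, $BV$, and $H$ by $2\ell-1$ Arnoldi steps with $TB$, and form $D$
\State Find $\hat q\in\Pol_\ell$ that minimizes $\|Dq(H)E\|_2$ subject to $\|y^\delta\|\,\|e_1-Hq(H)e_1\|_2\le\tau\delta$
\State Return $x^\delta_\ell=\|y^\delta\|\,(BV)\hat q(H)e_1$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{algo} is a $2\ell$-step algorithm. Line 4 is a semidefinite program in $\ell+1$ variables with matrices of order $O(\ell)$, so its size does not depend on the discretization. No estimate of $h_\ell$, $\|T\|$, or $\|x^\dagger\|$ is required.

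\section{Convergence results}\label{sec:conv}
\subsection{Optimality}
We first compare the method with polynomial filters.

\begin{teo}\label{oracle}
Let $y^\delta$ be admissible, and let $q\in\Pol_\ell$ satisfy $\|R_qy^\delta\|\le\tau\delta$. Then $\|Tx_\ell^\delta-y^\delta\|\le\tau\delta$, and
\[
 \|x_\ell^\delta-G_qy^\delta\|\le2\tau\delta\,|q|_\ell,\qquad
 \|x_\ell^\delta-x^\dagger\|\le(1+2\tau)\err(q).
\]
\end{teo}

\begin{proof}
The filter $q$ is feasible in~\eqref{uAT}. Hence $\hat q$ is feasible and $|\hat q|_\ell\le|q|_\ell$. The polynomial identity $\hat q-q=\hat q\,r_q-q\,r_{\hat q}$ gives
\[
 x_\ell^\delta-G_qy^\delta=G_{\hat q}(R_qy^\delta)-G_q(R_{\hat q}y^\delta).
\]
Both residuals belong to $\K_{\ell+1}$ and have norm at most $\tau\delta$. The right-hand side therefore has norm at most $\tau\delta(|\hat q|_\ell+|q|_\ell)\le2\tau\delta|q|_\ell$. The last bound follows from $|q|_\ell\le\|G_q\|$ and~\eqref{err}.
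\end{proof}

\begin{rmk}
If the minimum in~\eqref{uAT} is attained only up to a factor $\gamma\ge1$, the same proof gives the constant $1+(1+\gamma)\tau$. In particular, the Frobenius norm may be used in line 4 of Algorithm~\ref{algo}, with $\gamma=\sqrt{\ell+1}$. Line 4 then becomes a single Tikhonov problem in general form, with the discrepancy principle.
\end{rmk}

The main result extends the comparison to all algorithms.

\begin{teo}\label{main}
Let $T$, $B$, $x^\dagger$, and $\delta$ be arbitrary, and suppose that $(\eps,\sigma)$ is attainable in $\ell_0$ steps. Let $\tau>\sigma$. Then, for every $\ell\ge\ell_0$ and every admissible $y^\delta$, the uAT method satisfies
\[
 \|x^\delta_\ell-x^\dagger\|\le\frac{1+2\tau}{\sqrt{1-\sigma^2/\tau^2}}\;\eps,
 \qquad \|Tx_\ell^\delta-y^\delta\|\le\tau\delta .
\]
\end{teo}

\begin{proof}
Put $\theta=\sigma^2/\tau^2$. For each admissible vector $s$, define on $\Pol_{\ell_0}$ the function
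\[
 f_s(q)\coloneqq(1-\theta)\frac{\|G_qs-x^\dagger\|^2}{\eps^2}+\theta\,\frac{\|R_qs\|^2}{\sigma^2\delta^2}.
\]
By Lemma~\ref{reduction} in Appendix~\ref{sec:app}, every finite convex combination of these functions takes a value not exceeding $1$. Lemma~\ref{minimax} then provides a single $q\in\Pol_{\ell_0}$ with $f_s(q)\le1$ for all admissible $s$. For this filter, $\err(q)\le\eps/\sqrt{1-\theta}$ and $\|R_qy^\delta\|\le\sigma\delta/\sqrt\theta=\tau\delta$. Since $\Pol_{\ell_0}\subset\Pol_\ell$, Theorem~\ref{oracle} applies.
\end{proof}

\begin{rmk}
The bound holds for all $\ell\ge\ell_0$. Thus $\ell$ is only a computational budget, and the bound does not deteriorate when $\ell$ is taken too large. Example~\ref{ex:sharp} shows that no method can avoid a factor that grows linearly with $\sigma$.
\end{rmk}

\subsection{Convergence rates and a dichotomy}
From now on, $\X=\Y$ and $B=I$. Hence $G_q=q(T)$ and $x^\dagger-G_qy=R_qx^\dagger$.

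\begin{cond}
There are a constant $M\ge1$ and a nonincreasing function $d\colon(0,\infty)\to\{1,2,\dots\}$ such that, for each $\alpha>0$, some $q=q_\alpha\in\Pol_{d(\alpha)}$ satisfies
\begin{equation}\label{P}
 \|G_q\|\le M/\alpha,\qquad\|R_q\|\le M,\qquad\|TR_q\|\le M\alpha .
\end{equation}
\end{cond}

The function $d$ only records the degrees. If~\eqref{P} can be satisfied for every $\alpha$, then (P) holds with the constant $2M$: take $q=0$ for $\alpha\ge\|T\|$, and otherwise round $\alpha$ down to a power of $2$. Algorithm~\ref{algo} does not use the filters $q_\alpha$.

For an integer $m\ge1$, we measure the smoothness of the solution by
\[
 \omega_m(\alpha)\coloneqq\inf_{w\in\X}\bigl(\|x^\dagger-T^mw\|+\alpha^m\|w\|\bigr).
\]
If $x^\dagger=T^mw$, then $\omega_m(\alpha)\le\alpha^m\|w\|$. If $T$ is normal and $x^\dagger=(T^*T)^{\mu/2}w$ with $0<\mu\le m$, then splitting the spectrum at modulus $\alpha$ gives $\omega_m(\alpha)\le2\alpha^\mu\|w\|$. Example~\ref{ex:AT} explains why powers of $T^*T$ are not suitable in general.

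\begin{prop}\label{rates}
Let (P) hold, and let $\tau>M$ and $m\ge1$. There are constants $c,C>0$, depending only on $M$, $\tau$, and $m$, such that
\[
 \alpha\,\omega_m(\alpha)\le\delta\ \text{ and }\ \ell\ge(m+1)\,d(c\alpha)
 \quad\Longrightarrow\quad \|x_\ell^\delta-x^\dagger\|\le C\delta/\alpha
\]
for all $\alpha>0$ and all admissible $y^\delta$. In particular, if $\omega_m(\alpha)\le\rho\alpha^\mu$ for all $\alpha>0$, where $0<\mu\le m$, then
\begin{equation}\label{holder}
 \|x_\ell^\delta-x^\dagger\|\le C\rho^{\frac1{\mu+1}}\delta^{\frac\mu{\mu+1}}
 \qquad\text{for all }\ \ell\ge(m+1)\,d\bigl(c(\delta/\rho)^{\frac1{\mu+1}}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Put
\[
 \theta=\min\Bigl\{1,\frac{\tau-M}{(m+1)M^{m+1}}\Bigr\},\qquad c=\theta^{m+1},\qquad
 \alpha_j=\theta^{j+1}\alpha\quad(0\le j\le m).
\]
Let $q_j$ be the filter that (P) provides for $\alpha_j$, and write $r_j=r_{q_j}$. Define
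\[
 \tilde q=\sum_{j=0}^{m-1}q_j\prod_{i<j}r_i,\qquad q=\sum_{j=0}^{m}q_j\prod_{i<j}r_i .
\]
By telescoping, $r_{\tilde q}=r_0\cdots r_{m-1}$ and $r_q=r_0\cdots r_m$. In particular, $q\in\Pol_\ell$. From~\eqref{P} we obtain
\[
 \|G_{\tilde q}\|\le\frac{mM^m}{\alpha_{m-1}},\qquad\|G_q\|\le\frac{(m+1)M^{m+1}}{c\alpha},\qquad
 \|T^kR_q\|\le M^{m+1}(\theta\alpha)^k\quad(0\le k\le m+1).
\]
Moreover, $R_q=R_{q_m}-TR_{q_m}G_{\tilde q}$, so that $\|R_q\|\le M+mM^{m+1}\theta$. Splitting $x^\dagger=(x^\dagger-T^mw)+T^mw$ and taking the infimum over $w$ gives
\[
 \|R_qx^\dagger\|\le M^{m+1}\omega_m(\alpha)\le M^{m+1}\delta/\alpha,\qquad
 \|R_qy\|\le M^{m+1}\theta\alpha\,\omega_m(\alpha)\le M^{m+1}\theta\delta .
\]
Consequently $\|R_qy^\delta\|\le(M+(m+1)M^{m+1}\theta)\delta\le\tau\delta$. By~\eqref{err}, we have $\err(q)\le M^{m+1}(1+(m+1)/c)\,\delta/\alpha$, and Theorem~\ref{oracle} proves the first claim. For~\eqref{holder}, take $\alpha=(\delta/\rho)^{1/(\mu+1)}$.
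\end{proof}

\begin{rmk}
For normal operators, \eqref{holder} is the classical optimal order~\cite{EHN}. One value of $\tau$ serves for all $\mu$, so there is no saturation. The constant $C$ is the same for all discretizations $T_n$ that satisfy (P) with the same $M$. Under the discretization hypotheses (H1) and (H2) of~\cite{BDFR}, and if $x_n^\dagger=T_n^mw_n$ with $\|w_n\|_2\le\rho$, the total error for sufficiently large $\ell$ is thus at most $f(n)+c_{\max}C\rho^{1/(m+1)}\delta^{m/(m+1)}$. Here $f(n)$ is the discretization error and $c_{\max}$ is the norm equivalence constant. No assumption on $h_\ell$ is needed.
\end{rmk}

Condition (P) is necessary, not only for these rates, but already for convergence. Let $T^{(\infty)}$ be the direct sum of countably many copies of $T$, acting on the Hilbert space $\X^\infty$ of square-summable sequences. It satisfies (P) exactly when $T$ does, with the same $M$ and $d$.

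\begin{teo}\label{dichotomy}
Let $T$ be a bounded operator on $\X$ with dense range.
\begin{enumerate}
\item[(a)] Suppose that (P) holds. Let $\tau>M$, and let $\ell(\delta)/d(\delta)\to\infty$ as $\delta\to0$. Then, for every $x^\dagger$,
\[
 \sup\{\|x_{\ell(\delta)}^\delta-x^\dagger\| : y^\delta\text{ admissible}\}\to0\qquad\text{as }\delta\to0 .
\]
This quantity is $O(\delta^{\mu/(\mu+1)})$ whenever $\omega_m(\alpha)=O(\alpha^\mu)$ for some $m\ge\mu>0$. The same is true for $T^{(\infty)}$.
\item[(b)] Suppose that (P) fails, and let $\delta\mapsto\ell(\delta)$ be any function with positive integer values. Then there are $x^\dagger\in\X^\infty$ and $\delta_k\to0$ such that, for each $k\ge1$, the pair $(\eps,\sigma)=(k,k)$ is not attainable in $\ell(\delta_k)$ steps for $(T^{(\infty)},I,x^\dagger,\delta_k)$.
\end{enumerate}
\end{teo}

In case (b), whatever its budget, a transpose-free algorithm either violates every discrepancy principle or has an unbounded error as $\delta\to0$.

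\begin{proof}
(a) Since the range is dense, $\omega_1(\alpha)\to0$ as $\alpha\to0$. Apply Proposition~\ref{rates} with $m=1$ and $\alpha=L\delta$, where $L\ge1/c$ is fixed. Its hypotheses hold for small $\delta$, and the error is then at most $C/L$. As $L$ is arbitrary, convergence follows. The rate follows from~\eqref{holder}, because $c(\delta/\rho)^{1/(\mu+1)}\ge\delta$ for small $\delta$.

(b) For each $k$, there is an $\alpha_k>0$ for which no polynomial satisfies~\eqref{P} with $M=M_k\coloneqq k2^{k+1}$. As $q=0$ fails, $\alpha_k<\|T\|/M_k$. Hence $\delta_k\coloneqq2^{-k}\alpha_k\to0$. For $x,e\in\X$ with $\|x\|\le2^{-k}$ and $\|e\|\le\delta_k$, define on $\Pol_{\ell(\delta_k)}$
\[
 f_{x,e}(q)\coloneqq\frac{\|G_q(Tx+e)-x\|^2}{2k^2}+\frac{\|R_q(Tx+e)\|^2}{2k^2\delta_k^2}.
\]
Suppose that some $q$ satisfies $f_{x,e}(q)\le1$ for all these pairs. Taking $x=0$ gives $\|G_q\|\le\sqrt2\,k2^k/\alpha_k$ and $\|R_q\|\le\sqrt2\,k$. Taking $e=0$ gives $\|TR_q\|\le\sqrt2\,k\alpha_k$. This contradicts the choice of $\alpha_k$.

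By Lemma~\ref{minimax}, there is therefore a finite convex combination with
\begin{equation}\label{hard}
 \sum_jp_jf_{x_j,e_j}(q)>1\qquad\text{for all }q\in\Pol_{\ell(\delta_k)} .
\end{equation}
The finite sequences $\bx_k=(\sqrt{p_j}\,x_j)_j$ and $\boldsymbol e_k=(\sqrt{p_j}\,e_j)_j$ have norms at most $2^{-k}$ and $\delta_k$, respectively. Let $x^\dagger=(\bx_1,\bx_2,\dots)\in\X^\infty$. Add $\boldsymbol e_k$ to the $k$th block of $T^{(\infty)}x^\dagger$ to obtain data that are admissible for $\delta_k$.

If $(k,k)$ were attainable, then Lemma~\ref{reduction}, applied to $T^{(\infty)}$ and this one data vector, would give a filter $q\in\Pol_{\ell(\delta_k)}$ with error at most $k$ and residual at most $k\delta_k$. The same bounds would hold in the $k$th block, contrary to~\eqref{hard}.
\end{proof}

\section{Examples}\label{sec:ex}
All examples are analytical. We begin by deciding (P) for three classes of operators. Spectra and similarity refer to the complexification of $\X$. The \emph{polynomial hull} of a compact set in $\mathbb C$ is its union with the bounded components of its complement.

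\begin{prop}\label{classes}
\leavevmode
\begin{enumerate}
\item[(i)] If $T+\alpha I$ is invertible and $\|(T+\alpha I)^{-1}\|\le\kappa/\alpha$ for all $\alpha>0$, then (P) holds with $M=\kappa+2$.
\item[(ii)] Let $T=SNS^{-1}$, where $N$ is normal, and put $\kappa=\|S\|\|S^{-1}\|$. Then (P) holds if and only if $0$ is not an interior point of the polynomial hull of the spectrum of $T$. In that case one may take $M=7\kappa$.
\item[(iii)] Let $(Tx)(t)=\int_0^tk(t-s)x(s)\,ds$ on $L^2(0,1)$, where $0\ne k\in C^\infty[0,1]$. Then (P) holds if and only if $k^{(j)}(0)\neq0$ for some $j\ge0$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:classes}. Part (i) includes all accretive operators and matrices, with $M=3$. Part (ii) includes all compact operators with a Riesz basis of eigenvectors, wherever the eigenvalues lie. Part (iii) includes repeated integration of every order, which is the problem of numerical differentiation.

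\begin{exmp}\label{ex:blur}
Gaussian blur on $L^2(\R)$, centered at $s$, is a normal operator with symbol $e^{-is\xi-\xi^2}$. For $s=0$ the spectrum is $[0,1]$, and case (a) of Theorem~\ref{dichotomy} occurs. For $s\ne0$ the symbol winds around the origin as $\xi$ runs through $[-\pi/|s|,\pi/|s|]$. Hence case (b) occurs for every nonzero shift.
\end{exmp}

\begin{exmp}\label{ex:heat}
The inverse heat conduction problem is the Volterra equation with kernel $k(t)=(2\sqrt\pi)^{-1}t^{-3/2}e^{-1/(4t)}$. GMRES has been observed to fail on it~\cite{Jia}. All derivatives of $k$ vanish at $0$, so (P) fails.

For Krylov methods, the failure is visible for $T$ itself, without any repetition. Let $x^\dagger\equiv1$. Then $y(t)=\int_0^tk$ is increasing, and $y(t)=\exp(-(1+o(1))/(4t))$ as $t\to0$. For $0<a<1/2$, let $y^\delta$ vanish on $(0,a)$ and equal $y$ elsewhere. This vector is admissible for $\delta=y(a)$. Every $u$ in any of the Krylov subspaces vanishes on $(0,a)$, and so $\|Tu\|_{L^2(a,2a)}\le y(a)\|u\|$. If $\|Tu-y^\delta\|\le\tau\delta$, it follows that
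\[
 \|u\|\ge\sqrt{a/2}\;\frac{y(3a/2)}{y(a)}-\tau\longrightarrow\infty\qquad\text{as }a\to0 .
\]
This applies to GMRES, AT, and iAT, with any parameters for which the discrepancy principle holds.
\end{exmp}

\begin{exmp}\label{ex:AT}
This example shows that the change of penalty matters. For small $\delta$, let
\[
 T=\begin{bmatrix}1&1\\0&\delta\end{bmatrix},\qquad x^\dagger=y=e_1 .
\]
By Proposition~\ref{classes}(ii), these matrices satisfy (P) with $M$ independent of $\delta$. Let $u_1$ and $v_1$ be the leading left and right singular vectors. As $\delta\to0$, they tend to $e_1$ and $(e_1+e_2)/\sqrt2$. The vector $y^\delta=\langle y,u_1\rangle u_1$ is admissible, since the second singular value is at most $\delta$. It is not an eigenvector of $T$, so $\K_2=\R^2$ and one may take $h_2=0$.

For $\ell=2$, every AT or iAT solution is a multiple of $v_1$. Its error is at least $1/\sqrt2-o(1)$, for every regularization parameter and every number of iterations. On the other hand, the filter $q=1$ has $\err(q)=\delta$ and residual at most $\sqrt2\,\delta$. By Theorem~\ref{oracle}, the uAT method with $\tau=2$ has error at most $5\delta$ for every $\ell\ge1$.

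For the same matrix, take instead $x^\dagger=T^*Te_1=e_1+e_2$. The vector $y^\delta=2e_1$ is admissible and is an eigenvector. Hence every Krylov method has error at least $1$. Source conditions in terms of $T^*T$ thus give no uniform rate once the hypothesis on $h_\ell$ is dropped.
\end{exmp}

\begin{exmp}\label{ex:sharp}
For $s>0$, let
\[
 T=\begin{bmatrix}1&s\\0&1\end{bmatrix},\qquad x_1=s\delta e_1,\qquad x_2=\delta e_2 .
\]
The pair $(\eps,\sigma)=(\delta,s+2)$ is attainable in one step for both solutions, by the filter $q=1$ for $x_1$ and by $q=0$ for $x_2$. The vector $y^\delta=s\delta e_1$ is admissible for both, and $\|x_1-x_2\|\ge s\delta$. Any method that is given only $T$, $\delta$, and $y^\delta$ therefore has an error of at least $(\sigma-2)\eps/2$ for one of them. The constant in Theorem~\ref{main}, with $\tau=2\sigma$, is thus of the best possible order in $\sigma$. Letting $s\to\infty$ shows that the theorem cannot be extended to competitors with unrestricted residuals.
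\end{exmp}

\section{Conclusion and extensions}\label{sec:end}
With the penalty $|q|_\ell$, one Arnoldi-Tikhonov method matches all competing algorithms on every problem, up to a constant in the error and a factor of two in the number of steps. Condition (P) marks the boundary of transpose-free regularization under a discrepancy principle.

Some questions are left open. As in the AT and iAT methods, $\ell$ is an input, and we give no rule that detects when it is large enough. We do not know whether the factor of two can be lowered. Randomized competitors are covered only in finite dimensions. Finally, the method has not been tested numerically, and a stable floating-point implementation of line 4 of Algorithm~\ref{algo} remains to be developed.

\appendix
\section{Appendix}\label{sec:app}
\subsection{Reduction to polynomial filters}
The operator $B$ is arbitrary in this subsection. The proof of the first lemma adapts the arguments of~\cite{Chou,Nem91,Chewi}.

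\begin{alem}\label{reduction}
Let $(\eps,\sigma)$ be attainable in $\ell$ steps for $(T,B,x^\dagger,\delta)$. Let $y_1,\dots,y_n$ be admissible, and let $p_1,\dots,p_n\ge0$ have sum $1$. Then there is a $q\in\Pol_\ell$ with
\begin{equation}\label{mixed}
 \sum_jp_j\|G_qy_j-x^\dagger\|^2\le\eps^2,\qquad\sum_jp_j\|R_qy_j\|^2\le\sigma^2\delta^2 .
\end{equation}
\end{alem}

\begin{proof}
Let $N\ge n+2\ell$, and identify $\X^N$ and $\Y^N$ with $\X\otimes\R^N$ and $\Y\otimes\R^N$. We omit the superscript $(N)$ on operators. Put
\[
 \bx=(\sqrt{p_1}\,x^\dagger,\dots,\sqrt{p_n}\,x^\dagger,0,\dots,0),\qquad
 \by=(\sqrt{p_1}\,y_1,\dots,\sqrt{p_n}\,y_n,0,\dots,0).
\]
Then $\|\by-T\bx\|\le\delta$. Moreover, $\bx=(I\otimes O)(x^\dagger,0,\dots,0)$ for an orthogonal matrix $O$, and $I\otimes O$ commutes with the repeated operators. Hence, for all orthogonal $U_1$ and $U_2$, the triple $(U_2^*TU_1,U_1^*BU_2,U_1^*\bx)$ is a copy, with admissible data $U_2^*\by$.

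\emph{Step 1: constructing $U_1$ and $U_2$ during the run.} The algorithm submits at most $2\ell$ vectors, namely its queries and its output. Take a subspace $F\subset\R^N$ and vectors $\xi_1^t\in\X\otimes F$ and $\xi_2^t\in\Y\otimes F$ for $1\le t\le2\ell$. They are specified in Step 3. At each moment, $U_i$ is an isometry defined on a finite-dimensional subspace $Z_i$, where $Z_1\subset\X^N$ and $Z_2\subset\Y^N$ are initially zero. These isometries are extended by two rules.
\begin{enumerate}
\item[(S)] Suppose that the $t$th submitted vector $v$ lies in the $i$th space but not in $Z_i$. Let $w$ be its normalized component orthogonal to $Z_i$. Define $U_iw$ as the normalized component of $\xi_i^t$ orthogonal to $U_iZ_i$, and adjoin $w$ to $Z_i$.
\item[(R)] The algorithm must receive $U_i^*z$, where $z=\by$ at the start, and $z=TU_1v$ or $z=BU_2v$ after a query $v$. If $z\notin U_iZ_i$, choose a unit vector $w\perp Z_i$, define $U_iw$ as the normalized component of $z$ orthogonal to $U_iZ_i$, and adjoin $w$ to $Z_i$. Then hand over the preimage of $z$.
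\end{enumerate}
At the end, extend $U_1$ and $U_2$ to orthogonal operators. The run is then exactly the run of the algorithm on the resulting copy.

The operators $T$ and $B$ map $\X\otimes F$ and $\Y\otimes F$ into each other. By induction, after $j$ products with $T$,
\[
 U_1Z_1\subset\{Bq(A)\by : q\in\Pol_{j+1}\}+\X\otimes F,\qquad
 U_2Z_2\subset\{q(A)\by : q\in\Pol_{j+1}\}+\Y\otimes F .
\]
Since $j\le\ell-1$, the output satisfies $U_1\hat x=G_q\by+g$ for some $q\in\Pol_\ell$ and $g\in\X\otimes F$.

\emph{Step 2: discarding $g$.} Let $\Pi$ and $\Pi_F$ be the orthogonal projectors of $\R^N$ onto the first $n$ coordinates and onto $F$, and put $\kappa=\|\Pi\,\Pi_F\|_2$. For $a\in\X\otimes\Pi\R^N$ we have $|\langle a,g\rangle|\le\kappa\|a\|\|g\|$, and therefore $\|a+g\|^2\ge(1-\kappa^2)\|a\|^2$. The same holds in $\Y^N$. Apply this to
\[
 U_1\hat x-\bx=(G_q\by-\bx)+g,\qquad TU_1\hat x-\by=-R_q\by+Tg .
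\]
If the run satisfies~\eqref{success} and $\kappa<1$, we obtain~\eqref{mixed} with both right-hand sides divided by $1-\kappa^2$.

\emph{Step 3: the choice of $F$.} For a deterministic algorithm, let $F$ be spanned by the coordinates $n+1,\dots,n+2\ell$, and let $\xi_i^t$ be a nonzero vector supported in coordinate $n+t$. Before the $t$th submission, all vectors in $U_iZ_i$ vanish in that coordinate, so rule (S) is well defined. Here $\kappa=0$, and the lemma follows.

For a randomized algorithm, $\X$ and $\Y$ are finite-dimensional. Let the $\xi_i^t$ be independent standard Gaussian vectors, independent of the seed, and regard them as matrices with $N$ columns. Let $F$ be the span of their $b\coloneqq2\ell(\dim\X+\dim\Y)$ rows. Choose the vectors $w$ in rule (R), and the final extensions, uniformly at random.

For a Haar distributed orthogonal matrix $U$ that is known on a subspace $Z$, the restriction to $Z^\perp$ is a uniformly distributed isometry onto $(UZ)^\perp$. Rule (S) samples $Uw$, and rule (R) samples a vector $U^*z'$ with $z'\perp UZ$, from precisely this conditional distribution. By induction, for each value of the seed, $U_1$ and $U_2$ are independent and Haar distributed. They are therefore independent of the seed, and~\eqref{success} holds with probability at least $p$.

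For $N>b$, the subspace $F$ is uniformly distributed among the subspaces of dimension $b$. Thus $\mathbb E\kappa^2\le\mathbb E\operatorname{trace}(\Pi\,\Pi_F)=nb/N$. By Markov's inequality, there is a successful run with $\kappa^2\le2nb/(pN)$. Now let $N\to\infty$. The pairs $(G_q\by-\bx,R_q\by)$ with $q\in\Pol_\ell$ form a finite-dimensional affine set in $\X^n\times\Y^n$. A subsequence of the pairs obtained therefore converges to a pair that satisfies~\eqref{mixed}.
\end{proof}

The second lemma is a form of the minimax theorem.

\begin{alem}\label{minimax}
Let $f_s(q)=\|L_sq-b_s\|^2$, $s\in\mathcal S$, where each $L_s$ is a linear map from $\Pol_\ell$ into a Hilbert space. If every finite convex combination of the $f_s$ takes a value not exceeding $1$, then some $q\in\Pol_\ell$ satisfies $f_s(q)\le1$ for all $s\in\mathcal S$.
\end{alem}

\begin{proof}
First let $\mathcal S$ be finite. Consider the set $\mathcal C$ of all $t\in\R^{\mathcal S}$ for which some $q$ satisfies $f_s(q)\le t_s$ for every $s$. It is convex. It is also closed, because the vectors $(L_sq-b_s)_s$ form a finite-dimensional affine set. If $(1,\dots,1)\notin\mathcal C$, a hyperplane separates this point strictly from $\mathcal C$. Since $\mathcal C$ is stable under increasing the coordinates, the normal vector can be taken to be a probability vector $(p_s)$. Then $\sum_sp_sf_s>1$ everywhere, contrary to the hypothesis.

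In general, there is a finite set $\mathcal S_0$ such that $\bigcap_{s\in\mathcal S_0}\ker L_s=\bigcap_{s\in\mathcal S}\ker L_s$. In the quotient of $\Pol_\ell$ by this subspace, the sets $\{f_s\le1\}$ are closed, and their intersection over $\mathcal S_0$ is compact. By the first part, they have the finite intersection property. Hence they have a common point.
\end{proof}

\subsection{Proof of Proposition~\ref{classes}}\label{app:classes}
We use two simple facts. First, (P) is preserved under similarity and under multiplication of $T$ by a nonzero real number. Second, it suffices to verify~\eqref{P} for operators $G$ that are norm limits of real polynomials in $T$, with $R=I-TG$. This increases $M$ by an arbitrarily small amount.

\begin{proof}[Proof of (i)]
The set of $\alpha>0$ for which $G=(T+\alpha I)^{-1}$ is such a limit is closed in $(0,\infty)$. By the Neumann series, it is also open and contains all large $\alpha$. Hence it is all of $(0,\infty)$. We have $R=\alpha G$ and $TR=\alpha(I-R)$, so~\eqref{P} holds for $G$ with the constant $\kappa+1$.
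\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Omega$ be the polynomial hull of the spectrum. For every complex polynomial $f$,
\[
 \max_\Omega|f|\le\|f(T)\|\le\kappa\max_\Omega|f| .
\]
If $\Omega$ contains a disk $|z|\le\rho$, then~\eqref{P} and the maximum principle give $1=|r_q(0)|\le M\alpha/\rho$. This is false for small $\alpha$.

For the converse we use the device in the proof of Mergelyan's theorem; see~\cite[Chapter 20]{Rudin}. Suppose that $0$ is not an interior point of $\Omega$. The complement of $\Omega$ is open, connected, and unbounded. It therefore contains a simple polygonal arc $\Gamma\subset\{|z|\le\alpha\}$ that joins a point of modulus less than $\alpha/5$ to the circle $|z|=\alpha$.

The logarithmic capacity $\gamma$ of a continuum is at least a quarter of its diameter~\cite[Chapter 5]{Ransford}, so $\Gamma$ has capacity $\gamma\ge\alpha/5$. There is a conformal map $g$ from the complement of $\Gamma$ in the Riemann sphere onto the disk $|w|<1/\gamma$, with $g(z)=1/z+O(z^{-2})$ at infinity. Thus
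\[
 |g(z)|\le5/\alpha,\qquad|1-zg(z)|\le6,\qquad|z(1-zg(z))|\le6\alpha\qquad(z\notin\Gamma).
\]
Indeed, the last two bounds are immediate for $|z|\le\alpha$. They extend to $|z|>\alpha$ by the maximum principle, since both functions are holomorphic at infinity.

By Runge's theorem, $g$ is a uniform limit of polynomials on $\Omega$. Hence a complex polynomial satisfies~\eqref{P} with $M=7\kappa$. Since $T$ is real, the polynomial with the conjugate coefficients does so too, and so does the average of the two, which is real.
\end{proof}

\begin{proof}[Proof of (iii)]
\emph{Necessity.} Let (P) hold. From $Tx=TR_qx+G_qT^2x$, optimizing over $\alpha$, we get
\begin{equation}\label{LK}
 \|Tx\|^2\le4M^2\|x\|\,\|T^2x\|\qquad(x\in\X).
\end{equation}
Let $T_t$ be the convolution with $k$ on $L^2(0,t)$, and put $\psi(t)=\|T_t\|$. By translation, $T_t$ is unitarily equivalent to the restriction of $T$ to the invariant subspace $L^2(1-t,1)$. So~\eqref{LK} gives $\psi(t)^2\le4M^2\|T_t^2\|$.

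Let $Q$ be the multiplication by the indicator function of $(t/2,t)$. Then $\|T_tQ\|=\|(I-Q)T_t\|=\psi(t/2)$, and hence
\[
 \|T_t^2\|=\|T_tQT_t+T_t(I-Q)T_t\|\le2\psi(t)\psi(t/2).
\]
It follows that $\psi(t)\le8M^2\psi(t/2)$, and so $\psi(2^{-j})\ge(8M^2)^{-j}\|T\|$ for all $j$. Since $\psi(t)\le\int_0^t|k|$ and $T\ne0$, the kernel cannot vanish to infinite order at $0$.

\emph{Sufficiency for repeated integration.} Let $(Jx)(t)=\int_0^tx$ and $T=J^\nu$, where $\nu\ge1$ is an integer. Put $\beta=\alpha^{1/\nu}$, $F_0=\beta(J+\beta I)^{-1}$, and $F_1=I-F_0$. Then $JF_0=\beta F_1$. Since $\langle Jx,x\rangle\ge0$, both $F_0$ and $F_1$ are contractions. The binomial theorem gives
\[
 I=(F_0+F_1)^{2\nu-1}=F_1^\nu\Phi+F_0^\nu\Psi,
\]
where $\Phi$ and $\Psi$ are polynomials in $F_0$ of norm at most $4^{\nu-1}$. For $G=\alpha^{-1}F_0^\nu\Phi$, we find $R=F_0^\nu\Psi$ and $TR=\alpha F_1^\nu\Psi$. Thus~\eqref{P} holds for $G$ with the constant $4^{\nu-1}$.

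The operator $G$ is a multiple of $I$ plus a convolution with an integrable kernel. The kernels of $T,T^2,\dots$ are nonzero multiples of $t^{\nu-1},t^{2\nu-1},\dots$. Their span is dense in $L^1(0,1)$, by the substitution $u=t^\nu$ and the Weierstrass theorem. Hence $G$ is a norm limit of polynomials in $T$.

\emph{Sufficiency in general.} Let $k^{(\nu-1)}(0)$ be the first nonzero derivative. After scaling, it equals $1$. We show that $T$ is similar to $J^\nu$. Results of this kind go back to Kalisch~\cite{Kalisch}; we include a proof.

Write $[g]$ for the convolution with $g$. Taylor's formula gives $T=J^\nu(I+[g])$ with $g=k^{(\nu)}$. The convolution powers of $g$ have $C^1$ norms $O(C^j/(j-2)!)$ for some $C$. So the binomial series yields $(I+[g])^{-1/\nu}=I+[h]$ with $h\in C^1[0,1]$. Put $a=h(0)$ and $L=aI+[h']$. Then $[h]=JL$, and $T=W^\nu$ with $W=(I+JL)^{-1}J$.

Let $X$ be the multiplication by $t$, and define
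\[
 S=\sum_{j\ge0}\frac{(-L)^jX^j}{j!}.
\]
Fubini's theorem gives $X^jJ-JX^j=jJX^{j-1}J$ for $j\ge1$. Since $L$ commutes with $J$, it follows that $SJ-JS=-JLSJ$. This says that $WS=SJ$. Finally, $L^j=a^jI+[\lambda_j]$ with $\|\lambda_j\|_\infty\le(|a|+\|h'\|_\infty)^j$. Therefore $S$ is the multiplication by $e^{-at}$ plus a Volterra integral operator with a bounded kernel, and is invertible. Hence $T=SJ^\nu S^{-1}$.
\end{proof}

\end{document}
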